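# The Adams–Ballmann alternative for amenable groupoids, without dimension bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderegg and Henry proved that an amenable ergodic equivalence relation acting on a Borel field of proper CAT(0) spaces of finite covering dimension preserves a section at infinity or a field of flats. We prove this for arbitrary proper CAT(0) spaces and arbitrary amenable measured groupoids. We deduce the existence of Furstenberg maps for every action on a proper CAT(0) space without invariant flats. The main tool is a fixed point theorem for compact spaces with a lower semicontinuous CAT(1) metric of diameter at most π/2.

## 1. Introduction

### Previous results

A *flat* is a closed convex subset isometric to some $\mathbb R^n$, $n\ge0$. Adams and Ballmann [AB] proved that an amenable group of isometries of a proper CAT(0) space fixes a point at infinity or preserves a flat. Their theorem has no dimension hypothesis. To my knowledge, the best measurable versions are the following.

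* Anderegg and Henry [AH, Theorem 1.1] prove the alternative for amenable ergodic equivalence relations acting on fields of proper CAT(0) spaces of **finite covering dimension**. They suggest that it should extend to amenable groupoids.
* Duchesne [D, Theorem 1.8], building on Caprace and Lytchak [CL], proves it for amenable ergodic actions of locally compact groups on fields of complete CAT(0) spaces of **finite telescopic dimension**.
* Bader, Duchesne and Lécureux [BDL, Theorems 1.1 and 5.2] deduce the existence of Furstenberg maps for targets of **finite telescopic dimension**.
* For arbitrary proper targets, Izeki [I], using [KaM], obtains Furstenberg maps from the Poisson boundary of a symmetric random walk on a countable group, under a **finite second moment** assumption.

### New results

We remove the dimension hypothesis for proper spaces. Definitions are in Section 2. All statements hold modulo null sets.

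**Theorem A.** *Let an amenable measured groupoid with unit space $(\Omega,P)$ act by isometries on a Borel field $X$ of proper CAT(0) spaces. There is a partition $\Omega=\Omega_\infty\sqcup\Omega_{\rm flat}$ into invariant Borel sets such that $\partial X$ has an invariant Borel section over $\Omega_\infty$, and $X$ has an invariant Borel subfield of flats over $\Omega_{\rm flat}$.*

*In particular, if the groupoid is ergodic, there is an invariant section of $\partial X$ or an invariant subfield of flats of constant finite dimension.*

Thus [AH, Theorem 1.1] holds with the words "of finite covering dimension" deleted. When $\Omega$ is a point, Theorem A is the Adams–Ballmann theorem for locally compact second countable groups. The next result needs no amenability.

**Theorem B.** *Let an ergodic measured groupoid act by isometries on a Borel field $X$ of proper CAT(0) spaces. If $\partial X$ has no invariant section, then every invariant subfield of nonempty closed convex sets contains a minimal one.*

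**Theorem C.** *Let a locally compact second countable group $G$ act continuously by isometries on a proper CAT(0) space $X$, without an invariant flat. For every boundary pair $(B_-,B_+)$ of $G$ there are measurable $G$-equivariant maps $B_\pm\to\partial X$.*

Theorem C applies to the Poisson boundary of every admissible measure, with no moment or symmetry assumption. We do not treat the non-proper spaces covered by [D, BDL].

In [AH], finite dimension enters as follows. A decreasing family of convex sets with empty intersection determines a subset of the boundary of angular diameter at most $\pi/2$. In finite dimension such a set has radius less than $\pi/2$ [FNS], and hence a canonical centre. In infinite dimension this radius estimate is unavailable.

To state our substitute, call a nonempty compact metrizable space an **acute compactum** if it is equipped with a lower semicontinuous CAT(1) metric $\angle$ of diameter at most $\pi/2$. This metric need not induce the topology and need not be separable.

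**Theorem D.** *If an action on a Borel field of acute compacta preserves a field of probability measures, then it preserves a Borel section.*

Acute compacta have no canonical centre in general. For example, let $T$ be a Cantor set and equip $\operatorname{Prob}(T)$ with $\angle(\mu,\nu)=\arccos\int\sqrt{d\mu\,d\nu}$. This is an acute compactum on which $\operatorname{Homeo}(T)$ has no fixed point.

The proof of Theorem D uses midpoints to define a product of invariant probability fields. If there were no invariant section, this product would be separately continuous. Concentration of measure and Baire's theorem then produce a field of Dirac masses.

Passing to a minimal closed class for a separately continuous product, and applying Baire's theorem there, is inspired by Krivine and Maurey's work on stable Banach spaces [KrM]. We also use the limit sets of [AH], the integrated Busemann functions of [AB], and the way relative metric ergodicity is applied to flats in [BDL].

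## 2. Setting

### Arrows and fields

Let $(\Omega,P)$ be a standard probability space. A *system of arrows* is a standard Borel space $\mathcal G$ with a finite measure $\lambda$ and Borel maps $s,r:\mathcal G\to\Omega$ such that $s_*\lambda,r_*\lambda\ll P$. A measured groupoid with Haar system $(\lambda^\omega)$ gives such a system: take $\lambda$ equivalent to $\int\lambda^\omega\,dP$. We prove Theorems B and D for arbitrary systems of arrows. Null sets of points and of arrows are discarded freely.

A Borel set $U\subset\Omega$ is *invariant* if $1_U\circ s=1_U\circ r$ almost everywhere. The system is *ergodic* if every invariant set is null or conull. A system can be restricted to any invariant set of positive measure.

Let $Q=[-1,1]^{\mathbb N}$, with coordinates $q_i$ and a compatible metric $\rho\le1$. A *compact field* is a Borel set $K\subset\Omega\times Q$ with nonempty compact fibres $K_\omega$. An *action* on $K$ is a family of homeomorphisms $g:K_{sg}\to K_{rg}$ such that $(g,z)\mapsto gz$ is Borel.

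A *field of acute compacta* is a compact field with a Borel function $\angle$ on fibrewise pairs that makes every fibre an acute compactum. Actions on it are required to preserve $\angle$.

A section $\sigma$ is *invariant* if $g\sigma_{sg}=\sigma_{rg}$ for almost every $g$. Invariance of subfields and of fields of measures is defined likewise. For a countable equivalence relation this gives exact invariance on an invariant conull set. For an action of a locally compact second countable group it gives almost everywhere invariance under every group element, since a conull subgroup is the whole group.

Invariant sections over countably many invariant sets can be glued. Hence there is a largest invariant set, modulo null sets, over which a given field has an invariant section.

We use the following standard facts [K, §§14, 18, 21]. Maps with Borel graph are Borel, and projections of Borel sets are universally measurable. By the Arsenin–Kunugui theorem, a Borel set with σ-compact fibres has a Borel projection and a Borel section over that projection. Consequently:

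**(M)** If a Borel function on a Borel set with σ-compact fibres is fibrewise upper or lower semicontinuous, then its fibrewise supremum and infimum are Borel.

Indeed, its strict sublevel and superlevel sets have σ-compact fibres.

### CAT(0) fields

A *Borel field of proper CAT(0) spaces* is a family $(X_\omega)$ of such spaces with fibrewise dense sections $x_0,x_1,\dots$ whose mutual distances are Borel. Put $o=x_0$. An *isometric action* is a family of surjective isometries $g:X_{sg}\to X_{rg}$ such that all the functions $g\mapsto d(gx_i,x_j)$ are Borel. For a groupoid we also require compatibility with composition.

For $z\in\overline X_\omega=X_\omega\cup\partial X_\omega$, let $b_z=d(\cdot,z)-d(o,z)$ if $z\in X_\omega$. Otherwise let $b_z$ be the Busemann function of $z$ vanishing at $o$. The map
$$z\longmapsto\Big(\frac{b_z(x_i)}{1+d(o,x_i)}\Big)_i$$
embeds $\overline X_\omega$, with the cone topology, in $Q$ [BH, II.8.13]. Its image is the closure of the images of the $x_j$, so $\overline X$ is a compact field.

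The quantity $b_z(x_i)-\inf_j b_z(x_j)$ equals $d(z,x_i)$ on $X$ and $\infty$ on $\partial X$. Thus $X$, $\partial X$ and the distance are Borel, and our Borel sections agree with those of [AH]. The function $b_z(x)=\inf_i(b_z(x_i)+d(x_i,x))$ is jointly Borel. The identity
$$b_{gz}(gx)=b_z(x)-b_z(g^{-1}o)\tag{1}$$
shows that the action extends to an action on $\overline X$.

Let $c_\xi$ be the ray from $o$ to $\xi$. The point $c_\xi(t)$ is the unique $x$ with $d(o,x)=t=-b_\xi(x)$, so it is Borel in $(\omega,\xi)$. The angular metric on $\partial X_\omega$ is CAT(1) and satisfies
$$2\sin\frac{\angle(\xi,\eta)}2=\sup_{n\ge1}\frac{d(c_\xi(n),c_\eta(n))}{n};$$
see [BH, II.9.8, II.9.13]. It is therefore Borel and fibrewise lower semicontinuous.

For a Borel set $S\subset\partial X$ with compact, possibly empty, fibres, define its *polar* by
$$S^\circ_\omega=\{\eta\in\partial X_\omega:\angle(\xi,\eta)\le\pi/2\text{ for all }\xi\in S_\omega\}.$$
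It has compact fibres, is Borel by (M), and is invariant if $S$ is.

A *convex subfield* is a Borel set $C\subset X$ with nonempty closed convex fibres. By (M), the projections of the $x_i$ to $C$ are Borel. They make $C$ a Borel field of proper CAT(0) spaces. The inclusion $\overline C\to\overline X$ is Borel, as one sees by taking limits along rays.

### Probability fields

Let $\mathcal Y$ be the set of Borel maps $\mu:\Omega\to\operatorname{Prob}(Q)$, modulo null sets. Give it the weak-* topology of the dual of the separable space $L^1(\Omega;C(Q))$. It is compact and metrizable.

For a compact field $K$, let $\mathcal Y(K)$ consist of those $\mu$ with $\mu_\omega(K_\omega)=1$ almost everywhere. Testing against $\rho(z,K_\omega)$ shows that $\mathcal Y(K)$ is closed.

**Lemma 2.1.** *Suppose $\mu^n\to\mu$ in $\mathcal Y(K)$.*

*(a) If $\psi:K\to\mathbb R$ is Borel, fibrewise continuous, and $|\psi(\omega,z)|\le w(\omega)$ with $w\in L^1(P)$, then $\iint\psi\,d\mu^n_\omega\,dP\to\iint\psi\,d\mu_\omega\,dP$.*

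*(b) Suppose the arrows act on $K$ and, for every $\varphi\in C(Q)$,*
$$(g_*\mu^n_{sg})(\varphi)-\mu^n_{rg}(\varphi)\longrightarrow0\quad\text{in }\lambda\text{-measure}.$$
*Then $\mu$ is invariant. In particular, the invariant elements of $\mathcal Y(K)$ form a closed set.*

*Proof.* (a) Put $\psi_k(\omega,z)=\inf_{z'\in K_\omega}(\psi(\omega,z')+k\rho(z,z'))$. These functions belong to $L^1(\Omega;C(Q))$ and increase to $\psi$ on $K$. Hence $\liminf_n\iint\psi\,d\mu^n\,dP\ge\iint\psi\,d\mu\,dP$. Apply the same argument to $-\psi$.

(b) Disintegrate $\lambda=\int\lambda_\omega\,dP$ along $s$. The total mass of $\lambda_\omega$ is integrable. For a bounded Borel function $h$ on $\mathcal G$, part (a) applies to $\psi(\omega,z)=\int h(g)\varphi(gz)\,d\lambda_\omega(g)$. It also applies to the product of $\varphi$ with the density of $r_*(h\lambda)$. Passing to the limit gives
$$\int h(g)\big[(g_*\mu_{sg})(\varphi)-\mu_{rg}(\varphi)\big]\,d\lambda(g)=0.$$
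Let $h$ vary, and let $\varphi$ run through a countable dense set. ∎

### Amenability

We use amenability in the sense of [Z, AR], and only through the following standard consequence.

**(Am)** Every invariant compact field $K\subset\overline X$ carries an invariant probability field.

For completeness, we derive it from Reiter's condition [AR, §3.2]. That condition provides Borel families of probability measures $\theta_n^\omega\ll\lambda^\omega$ on $r^{-1}(\omega)$ with $\|g\theta_n^{sg}-\theta_n^{rg}\|\to0$ in $\lambda$-measure. Choose a Borel section $\sigma$ of $K$, and push $\theta_n^\omega$ forward by $h\mapsto h\sigma_{sh}$. Every limit point of the resulting sequence in $\mathcal Y(K)$ is invariant by Lemma 2.1(b).

Property (Am) passes to invariant convex subfields. It also passes to invariant subsets of $\Omega$: extend $K$ by $\overline X$ over the complement.

## 3. The fixed point theorem

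### Midpoints in an acute compactum

Let $L$ be an acute compactum. Topological and Borel notions refer to its compact topology. Write $\langle\xi,\eta\rangle=\cos\angle(\xi,\eta)$. This is an upper semicontinuous function with values in $[0,1]$.

Let $m(\xi,\eta)$ be the unique midpoint of $\xi$ and $\eta$. The map $m$ has Borel graph and so is Borel. For the same reason it is jointly Borel in a field of acute compacta. Comparison with the unit sphere gives
$$\langle m(\xi,\eta),\zeta\rangle\ \ge\ \frac{\langle\xi,\zeta\rangle+\langle\eta,\zeta\rangle}{\sqrt{2+2\langle\xi,\eta\rangle}}.\tag{2}$$

**Lemma 3.1.** *(a) The map $m$ is continuous at every pair $(\xi,\eta)$ with $\langle\xi,\eta\rangle=0$.*

*(b) If $\langle\xi,\eta\rangle=\langle\xi',\eta'\rangle=0$, then*
$$\langle m(\xi,\eta),m(\xi',\eta')\rangle\ge\tfrac12\big(\langle\xi,\xi'\rangle+\langle\eta,\eta'\rangle\big).$$

*Proof.* (a) Let $(\xi_n,\eta_n)\to(\xi,\eta)$, and let $\zeta$ be a limit point of $m(\xi_n,\eta_n)$. The diameter bound and lower semicontinuity give $\angle(\xi,\zeta)\le\pi/4$ and $\angle(\eta,\zeta)\le\pi/4$. Since $\angle(\xi,\eta)=\pi/2$, this forces $\zeta=m(\xi,\eta)$. Compactness finishes the proof.

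(b) Applying (2) in each variable bounds the left side below by
$$\tfrac12\big(\langle\xi,\xi'\rangle+\langle\xi,\eta'\rangle+\langle\eta,\xi'\rangle+\langle\eta,\eta'\rangle\big).$$
All four terms are nonnegative. ∎

Define iterated midpoints $M_k:L^{2^k}\to L$ and Borel sets $W_k\subset L^{2^k}$ by $M_0=\mathrm{id}$, $W_0=L$, and
$$M_{k+1}(a,a')=m(M_ka,M_ka'),\qquad W_{k+1}=\{(a,a')\in W_k\times W_k:\langle M_ka,M_ka'\rangle=0\}.$$

**Lemma 3.2 (concentration).** *Let $q:L\to[-1,1]$ be continuous and let $\varepsilon>0$. There is a constant $D=D(L,q,\varepsilon)$ with the following property. If $N=2^k$ and $Z$ is a random element of $L^N$ with independent coordinates that lies in $W_k$ almost surely, then*
$$\sqrt{\operatorname{Var}q(M_kZ)}\le\varepsilon+D/\sqrt N.$$

*Proof.* On the compact set $\{(\xi,\eta):|q(\xi)-q(\eta)|\ge\varepsilon\}$, the lower semicontinuous function $1-\langle\xi,\eta\rangle$ is positive. It is therefore bounded away from zero there. So there is $D\ge0$ with
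$$|q(\xi)-q(\eta)|\le\varepsilon+D(1-\langle\xi,\eta\rangle)\qquad(\xi,\eta\in L).$$

Let $d_H(a,a')=N^{-1}\#\{j:a_j\ne a'_j\}$. For $a,a'\in W_k$, induction using Lemma 3.1(b) gives
$$\langle M_ka,M_ka'\rangle\ge\frac1N\sum_j\langle a_j,a'_j\rangle\ge1-d_H(a,a').$$
Thus $|q(M_ka)-q(M_ka')|\le\varepsilon+D\,d_H(a,a')$ on $W_k$.

For $a\in L^N$ put
$$u(a)=\inf_{a'\in W_k}\big(q(M_ka')+D\,d_H(a,a')\big).$$
This bounded function is universally measurable, because its strict sublevel sets are projections of Borel sets. On $W_k$ we have $0\le q\circ M_k-u\le\varepsilon$. Changing one coordinate changes $u$ by at most $D/N$.

Let $Z^{(j)}$ be obtained from $Z$ by independently resampling coordinate $j$. The Efron–Stein inequality [BLM, Theorem 3.1] gives
$$\operatorname{Var}u(Z)\le\tfrac12\sum_j\mathbb E\big(u(Z)-u(Z^{(j)})\big)^2\le D^2/N.$$
The triangle inequality for standard deviations completes the proof. ∎

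### Proof of Theorem D

Let $L$ be the given field. Suppose the theorem fails. After restricting to the complement of the largest invariant set carrying an invariant section, we may assume that $L$ has no invariant section over any invariant set of positive measure.

Let $I\subset\mathcal Y(L)$ be the set of invariant probability fields. It is nonempty, compact and metrizable.

**Step 1: orthogonality.** We claim that for every $\mu\in I$ and almost every $\omega$,
$$\text{for every }\zeta\in L_\omega,\qquad\langle\xi,\zeta\rangle=0\ \text{ for }\mu_\omega\text{-almost every }\xi.\tag{3}$$

Put $\Phi_\omega(\zeta)=\int\langle\xi,\zeta\rangle\,d\mu_\omega(\xi)$. This function is jointly Borel, and it is upper semicontinuous in $\zeta$ by Fatou's lemma. Its maximum $\kappa(\omega)$ is Borel by (M), and $\kappa(sg)=\kappa(rg)$ almost everywhere.

Where $\kappa>0$, the maximizer is unique. Indeed, distinct maximizers $\zeta,\zeta'$ would give, by (2),
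$$\Phi_\omega(m(\zeta,\zeta'))\ge\frac{2\kappa(\omega)}{\sqrt{2+2\langle\zeta,\zeta'\rangle}}>\kappa(\omega).$$
The maximizer has Borel graph, so it is an invariant Borel section over $\{\kappa>0\}$. That set is therefore null, which proves (3).

**Step 2: a separately continuous product.** For $\mu,\nu\in I$ define
$$(\mu*\nu)_\omega=m_*(\mu_\omega\otimes\nu_\omega).$$
The action preserves midpoints, so $\mu*\nu\in I$. The product is commutative. Associativity is not needed.

Fix $\mu\in I$ and $\varphi\in C(Q)$. By (3), Lemma 3.1(a) and dominated convergence, the bounded Borel function
$$\psi(\omega,\zeta)=\int\varphi(m(\xi,\zeta))\,d\mu_\omega(\xi)$$
is continuous at every $\zeta\in L_\omega$, for almost every $\omega$. Apply Lemma 2.1(a) to $w(\omega)\psi(\omega,\zeta)$ for $w\in L^1(P)$. This shows that $\nu\mapsto\mu*\nu$ is continuous. Hence $*$ is separately continuous.

**Step 3: a minimal closed class.** By compactness and Zorn's lemma, there is a minimal nonempty closed set $J\subset I$ with $J*J\subset J$. Put
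$$J_0=J,\qquad J_{k+1}=J_k*J_k=\{\mu*\nu:\mu,\nu\in J_k\}.$$
By induction $J_{k+1}\subset J_k$, so every $J_k$ is closed under $*$. Using separate continuity in one variable and then in the other, we see that its closure is also closed under $*$. By minimality,
$$J_k\text{ is dense in }J\text{ for every }k.\tag{4}$$

**Step 4: the variance.** Define
$$V(\mu)=\sum_i2^{-i}\int\big(\mu_\omega(q_i^2)-\mu_\omega(q_i)^2\big)\,dP(\omega).$$
The map $\mu\mapsto(\omega\mapsto\mu_\omega(q_i))$ is continuous into $L^2(P)$ with its weak topology. The norm is weakly lower semicontinuous, so $V$ is upper semicontinuous. Moreover, $V(\mu)=0$ exactly when almost every $\mu_\omega$ is a Dirac mass.

Let $\mu\in J_k$. For almost every $\omega$, the measure $\mu_\omega$ is the law of $M_kZ$ for some $Z$ that has independent coordinates and lies in $W_k$ almost surely. This follows by induction on $k$. For a product of two elements of $J_k$, take independent tuples representing the two factors. Their iterated midpoints are almost surely orthogonal by (3).

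Now take any sequence $\mu^k\in J_k$. Lemma 3.2, applied in each fibre, shows that $\operatorname{Var}_{\mu^k_\omega}(q_i)\to0$ for every $i$ and almost every $\omega$. Dominated convergence gives $V(\mu^k)\to0$. Since the sequence was arbitrary,
$$\sup_{J_k}V\longrightarrow0.\tag{5}$$

**Step 5: conclusion.** By (4) and (5), the relatively open set $\{\mu\in J:V(\mu)<1/n\}$ is dense in $J$ for every $n$. Baire's theorem gives $\mu\in J$ with $V(\mu)=0$. This is an invariant field of Dirac masses, that is, an invariant Borel section. This contradicts our assumption. ∎

## 4. Escaping convex sets

In this section a system of arrows acts by isometries on a Borel field $X$ of proper CAT(0) spaces. Amenability is not assumed.

**Proposition 4.1.** *Let $(C^t)_{t\in\mathbb R}$ be a decreasing family of convex subfields, jointly Borel in $t$. Suppose that $\bigcap_tC^t_\omega=\varnothing$ almost everywhere. Suppose also that for almost every arrow $g$ there is $\tau(g)\in\mathbb R$ with*
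$$gC^t_{sg}=C^{t+\tau(g)}_{rg}\qquad\text{for all }t.$$
*Then $\partial X$ has an invariant section.*

*Proof.* Let $y_t(\omega)$ be the projection of $o$ to $C^t_\omega$. It is jointly Borel by (M). Properness gives $d(o,y_t)\to\infty$ as $t\to\infty$. Therefore
$$\Lambda_\omega=\bigcap_{N}\overline{\{y_t(\omega):t\ge N\}}$$
is contained in $\partial X_\omega$.

As in [AH], this set has angular diameter at most $\pi/2$. Indeed, for $t\le t'$ the projection property [BH, II.2.4] gives
$$d(o,y_{t'})^2\ge d(o,y_t)^2+d(y_t,y_{t'})^2.$$
So, for large $t$, the comparison angle at $o$ between $y_t$ and $y_{t'}$ is at most $\pi/2$. This bound passes to limit points by [BH, II.9.16].

Put $\mu^n_\omega=\frac1n\int_0^n\delta_{y_t(\omega)}\,dt$, and let $\mu$ be a limit point of this sequence in $\mathcal Y(\overline X)$. The function $\rho(z,\{y_t(\omega):t\ge N\})$ is universally measurable in $\omega$ and Lipschitz in $z$, so it defines an element of $L^1(\Omega;C(Q))$. Its integral against $\mu^n$ is at most $N/n$. Hence $\mu_\omega(\Lambda_\omega)=1$ almost everywhere.

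We check that $\mu$ is invariant. Projections are 1-Lipschitz, so
$$d\big(gy_t(sg),\,y_{t+\tau(g)}(rg)\big)\le d(go_{sg},o_{rg}).$$
Two sequences at bounded distance from each other have the same limit in the visual boundary whenever one of them converges there. By compactness,
$$\rho\big(gy_t(sg),\,y_{t+\tau(g)}(rg)\big)\longrightarrow0\qquad(t\to\infty).$$
Shifting the interval $[0,n]$ by $\tau(g)$ changes the average of $\varphi\in C(Q)$ by at most $2|\tau(g)|\|\varphi\|_\infty/n$. Thus $(g_*\mu^n_{sg})(\varphi)-\mu^n_{rg}(\varphi)\to0$ for almost every $g$, and Lemma 2.1(b) applies.

Let $S_\omega=\operatorname{supp}\mu_\omega\subset\Lambda_\omega$. This is an invariant compact field with $S\subset S^\circ$. Put $L=S^{\circ\circ}$. Then
$$S\subset L\subset S^\circ.$$
Every point of $L$ is within $\pi/2$ of every point of $S^\circ$, so the fibres of $L$ have diameter at most $\pi/2$.

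By CAT(1) comparison, a geodesic of length at most $\pi/2$ whose endpoints lie in a closed ball of radius $\pi/2$ stays in that ball. The fibres of $L$ are intersections of such balls, so they are convex and hence CAT(1). Thus $L$ is an invariant field of acute compacta carrying $\mu$. Theorem D gives an invariant section of $L\subset\partial X$. ∎

Consider the hypothesis:

**(N)** $\partial X$ has no invariant section over any invariant set of positive measure.

It passes to invariant convex subfields. Call a Borel function $f:X\to\mathbb R$ *quasi-invariant* if $f_{rg}\circ g-f_{sg}$ is constant on $X_{sg}$ for almost every $g$.

**Proposition 4.2.** *Assume (N).*

*(a) Every invariant convex subfield contains a minimal one.*

*(b) Let $f$ be quasi-invariant and fibrewise continuous and convex. Then $f_\omega$ attains its minimum almost everywhere, and its minimum sets form an invariant convex subfield. In particular, if $X$ is minimal, then almost every $f_\omega$ is constant.*

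*Proof.* (a) For a convex subfield $C$ put
$$\Theta(C)=\sum_i2^{-i}\int\arctan d(x_i,C_\omega)\,dP.$$
If $C'\subset C$ then $\Theta(C')\ge\Theta(C)$, with equality only if $C'=C$ almost everywhere.

Start with the given subfield $C_1$. Choose invariant convex subfields $C_{n+1}\subset C_n$ so that $\Theta(C_{n+1})$ is within $1/n$ of the supremum of $\Theta$ over the invariant convex subfields of $C_n$. Put $C=\bigcap_nC_n$.

The set where $C_\omega=\varnothing$ is Borel and invariant. If it had positive measure, Proposition 4.1 would apply over it with $C^t=C_{\max(1,\lceil t\rceil)}$ and $\tau=0$, contradicting (N). So $C$ is an invariant convex subfield.

If $C'\subset C$ is another one, then $\Theta(C')\le\Theta(C_{n+1})+1/n\le\Theta(C)+1/n$ for all $n$. Hence $C'=C$.

(b) Consider the set where $\inf f_\omega=-\infty$, and the set where the infimum is finite but not attained. Both are Borel and invariant. Over the first take $C^t=\{f\le-t\}$, and over the second take $C^t=\{f\le\inf f+e^{-t}\}$. These families satisfy the hypotheses of Proposition 4.1, so both sets are null by (N). The minimum sets are Borel by (M), and they are invariant because $f$ is quasi-invariant. ∎

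Part (a) proves **Theorem B**.

## 5. Proof of Theorem A

We use two published splitting theorems.

**Euclidean factor** [BH, II.6.15]. A proper CAT(0) space splits as $E\times Y$, where $E$ is a finite-dimensional Euclidean space whose translations are exactly the isometries of the product with constant displacement. Isometries respect this splitting, and the Euclidean factor of $Y$ is trivial.

**Flat points** [AB; restated in AH, §3.3]. A proper CAT(0) space $Y$ embeds isometrically in a product $Z\times H$, with $Z$ complete CAT(0) and $H$ a Hilbert space, in such a way that every $\xi\in\partial Y$ with affine Busemann function lies in $\partial H$.

**Lemma 5.1.** *Let $Y$ be a proper CAT(0) space. If $\int b_\xi\,d\mu(\xi)$ is constant on $Y$ for some $\mu\in\operatorname{Prob}(\partial Y)$, then $Y$ has a nontrivial Euclidean factor.*

*Proof.* Let $S=\operatorname{supp}\mu$. If $z$ is the midpoint of $x,y\in Y$, then $b_\xi(x)+b_\xi(y)-2b_\xi(z)$ is nonnegative, is continuous in $\xi$, and has integral zero. Hence $b_\xi$ is affine for every $\xi\in S$.

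Embed $Y$ in $Z\times H$ as above. For $\xi\in S$ there is a unit vector $v_\xi\in H$ such that the ray from any $x\in Y$ to $\xi$ is $t\mapsto x+tv_\xi$. Since $c_\xi(1)=o+v_\xi$, the map $\xi\mapsto v_\xi$ is norm continuous. All the $v_\xi$ lie in the closed convex cone
$$\mathcal C=\{v\in H:Y+tv\subset Y\text{ for all }t\ge0\}.$$
So $w=\int v_\xi\,d\mu$ belongs to $\mathcal C$, and
$$0=\int\big(b_\xi(o+w)-b_\xi(o)\big)\,d\mu(\xi)=-\|w\|^2.$$

Fix $\xi\in S$. For each open neighbourhood $U$ of $\xi$ in $S$ we now have
$$-\frac1{\mu(U)}\int_Uv_\eta\,d\mu(\eta)=\frac1{\mu(U)}\int_{S\setminus U}v_\eta\,d\mu(\eta)\in\mathcal C.$$
Shrinking $U$ gives $-v_\xi\in\mathcal C$. Translation by $v_\xi$ is therefore an isometry of $Y$ onto itself with constant displacement $1$. ∎

**Proposition 5.2.** *Under (N) and (Am), every minimal invariant convex subfield is a field of flats.*

*Proof.* Replace $X$ by that subfield. Write $X_\omega=E_\omega\times Y_\omega$, where $E_\omega$ is the Euclidean factor.

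First we show that
$$\partial E_\omega=\{\xi\in\partial X_\omega:b_\xi=-b_\eta\text{ for some }\eta\in\partial X_\omega\}.\tag{6}$$
The inclusion $\subset$ is clear. Conversely, suppose $b_\xi=-b_\eta$. The rays from any point to $\xi$ and $\eta$ form a geodesic line, because the 1-Lipschitz function $b_\xi$ varies monotonically at unit speed along their union. These lines are parallel and cover $X_\omega$. By [BH, II.2.14] they split off a factor $\mathbb R$, so $\xi\in\partial E_\omega$.

In the coordinates of $Q$, (6) says that $\partial E=\partial X\cap(-\partial X)$. Thus $\partial E$ is Borel and invariant, with compact fibres. Since $\partial X_\omega$ is the spherical join of $\partial E_\omega$ and $\partial Y_\omega$, we have $\partial Y=(\partial E)^\circ$. So $\partial Y$ is also Borel and invariant, with compact fibres.

Suppose the invariant Borel set $U=\{\omega:\partial Y_\omega\ne\varnothing\}$ has positive measure. By (Am), $\partial Y$ carries an invariant probability field $\mu$ over $U$. Put $f_\omega=\int b_\xi\,d\mu_\omega(\xi)$ over $U$, and $f_\omega=0$ elsewhere. This function is Borel, fibrewise convex and 1-Lipschitz, and quasi-invariant by (1).

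By Proposition 4.2(b), almost every $f_\omega$ is constant. Lemma 5.1 then gives a nontrivial Euclidean factor of $Y_\omega$ for almost every $\omega\in U$, a contradiction. So $\partial Y_\omega$ is empty almost everywhere, and $Y_\omega$ is bounded by properness.

The distance between the $Y$-coordinates of two points is Borel, because
$$d_Y(x,x')^2=d(x,x')^2-\max_{\xi\in\partial E_\omega}\big(b_\xi(x)-b_\xi(x')\big)^2,$$
where the maximum over the empty set is $0$. Therefore $R(x)=\sup_i d_Y(x,x_i)$ is a finite invariant Borel function, fibrewise convex and 1-Lipschitz. Its minimum set is $E_\omega\times\{c_\omega\}$, where $c_\omega$ is the circumcentre of $Y_\omega$. By Proposition 4.2(b), $R$ is fibrewise constant. Hence $Y_\omega$ is a point. ∎

*Proof of Theorem A.* Let $\Omega_\infty$ be the largest invariant set over which $\partial X$ has an invariant section. If its complement has positive measure, then (N) and (Am) hold there. Propositions 4.2(a) and 5.2 give an invariant subfield of flats over the complement.

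The dimension of these flats is Borel, since it can be read from Gram determinants of a dense sequence of sections. It is invariant, and hence constant in the ergodic case. ∎

## 6. Furstenberg maps

A *boundary pair* of $G$ [BF, BDL] is a pair $(B_-,B_+)$ of standard probability spaces with amenable nonsingular $G$-actions such that both projections $B_-\times B_+\to B_\pm$ are *relatively metrically ergodic*. For the projection to $B_+$, this means the following. If $G$ acts isometrically on a measurable field of complete separable metric spaces over $B_+$, then every invariant section of its pullback to $B_-\times B_+$ depends only on the $B_+$-coordinate. The condition for $B_-$ is symmetric. The Poisson boundaries of an admissible measure and of its reflection form a boundary pair [BF, BDL].

Applying both conditions to a constant field shows that every equivariant measurable map from $B_-\times B_+$ to a complete separable metric space with a continuous isometric $G$-action is essentially constant. The same then holds for maps from $B_+$. In particular, $B_+$ and $B_-\times B_+$ are ergodic. The action on $B_-\times B_+$ is also amenable, being an extension of an amenable action [Z].

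*Proof of Theorem C.* By symmetry it suffices to treat $B_+$. Suppose there is no measurable equivariant map $B_+\to\partial X$.

**Step 1: reductions.** The group $G$ fixes no point of $\partial X$. By Theorem B over a one-point base, there is a minimal nonempty closed convex invariant subset. Write it as $E\times Y$, where $E$ is its Euclidean factor.

The induced action on $Y$ is minimal, and $\partial Y$ embeds equivariantly in $\partial X$. Since there is no invariant flat, $Y$ is not a point. It is therefore unbounded, as otherwise its circumcentre would be fixed. Replacing $X$ by $Y$, we may assume that $X$ is minimal and unbounded, with trivial Euclidean factor.

Theorem A, applied to the constant field $X$ over $B_+$, gives an invariant field of flats $(F_v)_{v\in B_+}$. Choose one of least possible dimension.

Amenability of $B_-$ gives an equivariant map $u\mapsto\mu_u$ from $B_-$ to $\operatorname{Prob}(\partial X)$. For $\mu\in\operatorname{Prob}(\partial X)$ put
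$$\beta_\mu(x,y)=\int\big(b_\xi(x)-b_\xi(y)\big)\,d\mu(\xi).$$
This function is jointly continuous, convex in $x$, and bounded in absolute value by $d(x,y)$. It satisfies
$$\beta_\mu(x,z)=\beta_\mu(x,y)+\beta_\mu(y,z),\qquad\beta_{g\mu}(gx,gy)=\beta_\mu(x,y).$$

**Step 2: $\beta_{\mu_u}(\cdot,o)$ is constant on $F_v$ for almost every $(u,v)$.** Gram–Schmidt, applied to a dense sequence of sections, identifies the $F_v$ measurably with a fixed Euclidean space. So their spheres at infinity form a measurable field of compact metric spaces with an isometric $G$-action. The same is true of their Grassmannians of linear directions.

Pull $(F_v)$ back to $B_-\times B_+$. An invariant section of its boundary would depend only on $v$, and would give an equivariant map $B_+\to\partial X$. By ergodicity, the pulled-back field therefore satisfies (N). It also satisfies (Am).

The restriction of $\beta_{\mu_u}(\cdot,o)$ to $F_v$ is quasi-invariant. By Propositions 4.2 and 5.2, it attains its minimum, and its minimum sets contain an invariant field of flats $D_{u,v}\subset F_v$.

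Relative metric ergodicity, applied to the Grassmannians, shows that the direction of $D_{u,v}$ is a linear subspace $T_v$ depending only on $v$. Then $D_{u,v}$ is an invariant section of the pullback of the Euclidean field $(F_v/T_v)$. So $D_{u,v}$ itself depends only on $v$. By minimality of the dimension, $D_{u,v}=F_v$. This proves the claim.

**Step 3: a fixed point in a quotient.** Let $\Sigma\subset\operatorname{Prob}(\partial X)$ be the support of the distribution of $u\mapsto\mu_u$. It is nonempty, compact and $G$-invariant. Define a $G$-invariant pseudometric on $X$ by
$$\delta(x,y)=\max_{\mu\in\Sigma}|\beta_\mu(x,y)|\le d(x,y).$$

For fixed $v$, the set of $\mu$ such that $\beta_\mu$ vanishes on $F_v\times F_v$ is closed. By Step 2 and Fubini's theorem, it contains $\Sigma$ for almost every $v$. Thus almost every $F_v$ is collapsed to a single point in the metric quotient of $(X,\delta)$.

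This defines a measurable equivariant map from $B_+$ to that separable metric space. Regarded as a map to the completion, it must be essentially constant. Its value is then fixed by $G$, so there is $p\in X$ with $\delta(gp,p)=0$ for all $g\in G$.

**Step 4: a Euclidean factor.** Put $h(x)=\max_{\mu\in\Sigma}\beta_\mu(x,p)$. This is a continuous convex function. It is $G$-invariant, since
$$h(gx)=\max_{\mu\in\Sigma}\beta_\mu(gx,gp)=h(x).$$
By minimality of $X$, every nonempty sublevel set of $h$ is all of $X$. Hence $h\equiv h(p)=0$.

It follows that $\beta_\mu(\cdot,p)\le0$ for every $\mu\in\Sigma$, and that all the compact sets
$$\Sigma_x=\{\mu\in\Sigma:\beta_\mu(x,p)=0\}$$
are nonempty. If $z$ is the midpoint of $x$ and $y$, convexity gives $\Sigma_z\subset\Sigma_x\cap\Sigma_y$. So these sets have the finite intersection property.

By compactness, some $\mu\in\Sigma$ satisfies $\beta_\mu(\cdot,p)\equiv0$. Lemma 5.1 now gives a nontrivial Euclidean factor of $X$, contradicting Step 1. ∎
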